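\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\C}{\mathfrak C}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\ee}{\mathrm e}
\newcommand{\dB}{\dim_{\mathrm B}}
\newcommand{\dR}{\dim_{\mathrm R}}
\newcommand{\dS}{\dim_{\mathrm S}^{(\mathrm N)}}
\newcommand{\dch}{d_{\mathrm{ch}}}

\title{A short proof of Neroli's theorem on the\\
Alexander--Orbach conjecture on hierarchical lattices}
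\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can the critical percolation cluster of a hierarchical lattice have spectral dimension $4/3$?
Neroli proved that its chemical Minkowski dimension must then lie in $(4/3,2)$ and its resistance dimension in $(2/3,1)$.
We give a short proof of this theorem, including the construction of the scaling limit and the diffusion to which it refers.
One contraction argument treats chemical distance and effective resistance together, and shows that both converge at an exponential rate after rescaling.
\end{abstract}

\tableofcontents

\section{Introduction}

Alexander and Orbach~\cite{AO} predicted in 1982 that critical percolation on $\mathbb Z^d$ has spectral dimension $4/3$, whatever the value of $d\ge2$.
The prediction is a theorem for $d\ge11$, by the work of Kozma and Nachmias~\cite{KN} and of Fitzner and van der Hofstad~\cite{FH}.
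It is expected to be wrong in low dimensions~\cite{AS}.

On hierarchical lattices the problem can be renormalised exactly.
Hambly and Kumagai~\cite{HK} constructed a diffusion on the critical cluster of the diamond lattice, using specially normalised resistances, and asked how the resistance grows when every open edge is a unit resistor.
Neroli answered this in IGS~(I)~\cite{I} and studied percolation on a general class of lattices in IGS~(II)~\cite{II}; see also Alves, Baldasso, Moreira and Teixeira~\cite{ABMT}.
In IGS~(III)~\cite{III}, Neroli constructed the natural diffusion for the whole class and excluded the value $4/3$ outside a rectangle of dimensions.

Much of that proof is devoted to two limit theorems, one for the distance between the terminals and one for the resistance.
Each starts from a fixed law given by Schauder's theorem, proves that the associated field is endogenous, and analyses an omega-limit set.
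Convergence of the whole sequence then comes from path counting for the distance and from an electrical comparison for the resistance.
A further rigidity lemma separates the two growth factors.
This suggests two questions:
\begin{itemize}
\item Is there one direct argument for both limits, which does not need the limit law in advance?
\item Does that argument also separate the growth factors?
\end{itemize}
We answer both affirmatively and obtain a complete proof of the main theorem of~\cite{III}.

\subsection{Edge iterated graph systems}

We work with the same class of edge iterated graph systems (EIGS) as~\cite{II,III}.

\begin{definition}
A \emph{classical EIGS rule} is a finite connected simple graph $R$ with two terminals and the following properties.
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item Each edge belongs to a simple path between the terminals.
\item The terminals are not adjacent, and no single edge separates them.
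\item Some involutive automorphism swaps the terminals.
\end{enumerate}
Fix an orientation of the edges.
Let $\Xi^0$ be a single edge with endpoints $\mathfrak v_\pm$, and obtain $\Xi^{n+1}$ from $\Xi^n$ by replacing every edge with a copy of $R$.
The \emph{cell} of an edge consists of everything that descends from it.
\end{definition}

Write $m\ge4$ for the number of edges of $R$ and $d_R\ge2$ for the degree of a terminal.
Let $\varphi(p)$ be the probability that Bernoulli-$p$ bond percolation on $R$ connects the terminals.
By the Moore--Shannon theorem~\cite{MS} (see also \cite[Theorem~3.1]{ABMT}), $\varphi$ has a unique fixed point $p_c\in(0,1)$, and
\begin{equation}\label{eq:MS}
 \kappa:=\varphi'(p_c)>1,\qquad \varphi(p)<p\quad(0<p<p_c).
\end{equation}

Given a configuration on $\Xi^{n+1}$, declare an edge of $\Xi^n$ open if its copy of $R$ is crossed.
Since $\varphi(p_c)=p_c$, the Bernoulli-$p_c$ measures on the graphs $\Xi^n$ are consistent under this map.
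They define one configuration $\omega$ on all generations, which we condition on the initial edge being open.
This is the coupling used in~\cite{HK,III}.

Let $\C_n=(V_n,E_n)$ be the open cluster of the terminals in $\Xi^n$.
The sets $V_n$ increase, and we put $V_*:=\bigcup_nV_n$.
Let $\F_k$ be generated by the configuration on $\Xi^k$, and let $\omega_e$ be the configuration in the cell of $e$.
Given $\F_k$, the configurations $\omega_e$, $e\in E(\Xi^k)$, are independent.
The law of $\omega_e$ depends only on whether $e$ is open, and is the law of $\omega$ if it is.

\subsection{Main results}

Let $Z_{1,n}$ be the graph distance between the terminals of $\C_n$, and let $Z_{2,n}$ be the effective resistance between them with unit resistors.
The first result contains the main difficulty.
Apart from the rate, it is due to Neroli~\cite{III}.

\begin{restated}{thm:limit}
For $q=1,2$ there are constants $\lambda_q>1$, $\gamma<1$ and a random variable $X_q>0$ such that $\lambda_q^{-n}Z_{q,n}\to X_q$ almost surely, with error $O(\gamma^n)$ in every $L^p$, $1\le p<\infty$.
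\end{restated}

Thus $\lambda_1$ and $\lambda_2$ are the growth factors denoted by $\ell_{\C}^{\mathrm{ch}}$ and $\lambda_{\C}$ in~\cite{III}.
Section~\ref{sec:geometry} constructs the almost-sure Gromov--Hausdorff--Prokhorov limit $(\C,\dch,\mu)$ of the clusters, with distances divided by $\lambda_1^n$ and uniform measure on the vertices.
Its Minkowski dimension is $\dB(\C,\dch)=\log\rho/\log\lambda_1$, where $\rho$ is the growth factor of the mass.
The resistance dimension is defined as $\dR(\C,\dch):=\log\lambda_2/\log\lambda_1$.

Section~\ref{sec:diffusion} shows that the simple random walks on $\C_n$ converge to a diffusion on $\C$, with a continuous heat kernel $p_t$ relative to $\mu$.
Its spectral dimension at $x$ is
\[
 \dS(\C:x):=\lim_{t\downarrow0}\frac{2\log p_t(x,x)}{\log(1/t)}.
\]

\begin{restated}{thm:spectral}
Almost surely, at $\mu$-almost every point, the spectral dimension exists and equals the constant $\dS(\C):=2\log\rho/\log(\rho\lambda_2)$.
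\end{restated}

Section~\ref{sec:ao} deduces Neroli's theorem \cite[Theorem~5.4]{III}.

\begin{restated}{thm:main}
Let $R$ be any classical EIGS rule. If
\[
 \bigl(\dB(\C,\dch),\dR(\C,\dch)\bigr)\notin(\tfrac43,2)\times(\tfrac23,1),
\]
then $\dS(\C)\ne\frac43$.
\end{restated}

We do not address the density theorem of~\cite{III}, or the conjecture made there that $4/3$ never occurs.

\subsection{Method and earlier work}

We trap $Z_{q,n+1}$ between $aZ_{q,n}$ and $bZ_{q,n}$ and shrink the interval $[a,b]$ by a fixed factor every few generations.
This is the scheme of Birkhoff's proof of the Perron--Frobenius theorem~\cite{Bir}.
It cannot work with pointwise inequalities, because rare configurations, such as the fully open one, may grow at a different rate.
As in Liverani's use of cones~\cite{Liv}, we choose a comparison suited to the operator.
Ours asks that a Laplace transform of the difference be small.
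The new point is that this comparison is preserved and improved by the recursion, for distance and resistance alike (Lemma~\ref{lem:block}).

Several ideas come from~\cite{III}: the bounds in Lemma~\ref{lem:basic}(b),(c), the multinomial estimate of moments, the application of superadditivity to differences, and the removal of points close to old vertices.
A Laplace condition on a difference appears in \cite[Lemma~A.2]{III}, where it serves a union bound over paths.
The two inequalities of Section~\ref{sec:ao} and their combination are also Neroli's, as are the diversion of current in Lemma~\ref{lem:strict} and the proof of Lemma~\ref{lem:clock}.
The branching description of the cluster goes back to~\cite{HK}, and our heat-kernel upper bound is a standard resistance-form argument~\cite{Kum,Kig12}.
For related recursions, see Khristoforov, Kleptsyn and Triestino~\cite{KKT} on stationary random metrics, and Galis, Gurel-Gurevich and Peled~\cite{GGP} on the growth of mean resistance.

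No result of \cite{I,II,III} is assumed.
Besides textbook facts and \eqref{eq:MS}, we use only the general theorems of Kigami and Croydon stated in Section~\ref{sec:diffusion}.

\section{Chemical and resistance exponents}\label{sec:exponents}

In this section we prove the convergence of the terminal distance and resistance.
The index $q\in\{1,2\}$ is fixed and omitted from the notation.

\begin{definition}
For a finite connected graph $G$, vertices $x,y$ and edge weights $r\ge0$, put
\[
 F_G^{x,y}(r):=\min\Bigl\{\sum_er_e|\theta_e|^q:\theta\text{ is a unit flow from }x\text{ to }y\Bigr\}.
\]
We omit $x,y$ when they are the terminals.
For a function $Y\ge0$ of $\omega$, put
\[
 TY:=F_{\C_1}\bigl((Y(\omega_e))_{e\in E_1}\bigr).
\]
\end{definition}

For $q=1$ the functional $F$ is the weighted distance, and for $q=2$ it is the effective resistance, by Thomson's principle.
It is positively homogeneous and continuous.
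After removing cycles, we may take a minimiser with $|\theta_e|\le1$ for all $e$.

Let $x,y\in V_k$ and $n\ge k$.
No net flow passes through the cell of a closed edge of $\Xi^k$.
A net flow $a$ through the cell of $e\in E_k$ costs at best $|a|^q$ times the terminal cost $r'_e$ of that cell.
Hence
\begin{equation}\label{eq:subst}
 F_{\C_n}^{x,y}(r)=F_{\C_k}^{x,y}(r').
\end{equation}
In particular, $T^kY=F_{\C_k}((Y(\omega_e))_{e\in E_k})$ and $Z_n=T^n1$.
Given $\F_k$, the weights $Y(\omega_e)$ are independent copies of $Y$.
The law of $T^kY$ therefore depends only on the law of $Y$, and the estimates below apply to any input law.

\begin{lemma}\label{lem:basic}
Let $U,Y\ge0$ be integrable.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item With $D:=U-Y$ and $D_\pm:=\max\{\pm D,0\}$,
\[
 T^kU-T^kY\ge T^k(D_+)-\sum_{e\in E_k}D_-(\omega_e).
\]
Thus $T$ is monotone and superadditive, and $\|TU-TY\|_p\le m\|U-Y\|_p$.
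\item $\kappa\,\E Y\le\E TY\le m\,\E Y$.
\item For each $u<1$ there is $c>0$ such that $\Pp(Y<s)\le u$ implies
\[
 \Pp(T^iY<m^{-2i}s)\le c^{-1}\exp(-c2^i)\qquad(i\ge0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an optimal flow $\theta$ for $T^kU$ with $|\theta_e|\le1$, and use it as a trial flow for $T^kY$.
Then $T^kU-T^kY\ge\sum_eD(\omega_e)|\theta_e|^q$, which is at least the stated bound.

(b) An edge of $\C_1$ that separates the terminals carries unit flow.
By Russo's formula, the mean number of such edges is $p_c\varphi'(p_c)/\varphi(p_c)=\kappa$.
The upper bound follows from $TY\le\sum_eY(\omega_e)$.

(c) Put $g(u):=\varphi(p_cu)/p_c$.
The edges of $\C_1$ with $Y(\omega_e)<s$ connect the terminals with probability $g(\Pp(Y<s))$.
If they do not, the other edges contain a cut, and every unit flow is at least $1/m$ in absolute value on some edge of this cut.
Hence $\Pp(TY<m^{-2}s)\le g(\Pp(Y<s))$.
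The function $g$ is increasing, satisfies $g(u)<u$ on $(0,1)$ by \eqref{eq:MS}, and is $O(u^2)$ because the terminals are not adjacent.
Iteration gives the claim.
\end{proof}

For bounded $Y\ge0$, put $\|Y\|_*:=\max_{p\in\mathbb N,\,p\ge1}(\E Y^p/p!)^{1/p}$.
The maximum is attained, since the terms tend to zero.
If $\|Y\|_*\le K\,\E Y$ and $\E Y>0$, the exponential series and the Paley--Zygmund inequality give
\begin{equation}\label{eq:tails}
 \E\exp\Bigl(\frac{Y}{2K\,\E Y}\Bigr)\le2,\qquad
 \Pp\bigl(Y\ge\tfrac12\E Y\bigr)\ge\frac1{8K^2}.
\end{equation}

\begin{lemma}\label{lem:moments}
If $Y\ge0$ is bounded and $\E Y>0$, then $\sup_n\|T^nY\|_*/\E T^nY<\infty$.
\end{lemma}

\begin{proof}
Choose $p_0$ with $(p+1)^m\le\kappa^p$ for all $p>p_0$.
Suppose that $N:=\|TY\|_*$ is attained at the order $p$.

The variable $TY$ is dominated by a sum of $m$ independent copies of $Y$.
The multinomial expansion of the $p$th power of this sum has at most $(p+1)^m$ terms, so $N^p\le(p+1)^m\|Y\|_*^p$.
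If $p>p_0$, this gives $N\le\kappa\|Y\|_*$, and hence $N/\E TY\le\|Y\|_*/\E Y$.

If $p\le p_0$, the Cauchy--Schwarz inequality gives
\[
 N^{2p}\le\bigl(\E(TY)^p\bigr)^2\le\E TY\cdot\E(TY)^{2p-1}\le\E TY\cdot(2p-1)!\,N^{2p-1},
\]
and hence $N/\E TY\le(2p_0)!$.
Induction on $n$ finishes the proof.
\end{proof}

Let $K\ge1$ be the supremum in Lemma~\ref{lem:moments} for $Y=1$, and put $\delta:=1/(16K^2)$.
The next lemma shows that, over a block of generations, a modest positive part of a difference outweighs a small negative part.

\begin{lemma}\label{lem:block}
There is an integer $\tau\ge1$ with the following property, where $\varepsilon:=m^{-\tau}$.
If $U,Y\ge0$ are integrable and $D:=U-Y$ satisfies
\[
 \E\,\ee^{D_-}\le1+\varepsilon\qquad\text{and}\qquad\Pp(D\ge\tfrac14)\ge\delta,
\]
then $\E\exp(-(T^\tau U-T^\tau Y))\le\varepsilon^2/2$.
\end{lemma}

\begin{proof}
Let $B$ equal $1/4$ with probability $\delta/2$, and $0$ otherwise.
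By Lemma~\ref{lem:basic}(a),
\[
 \exp\bigl(-(T^\tau U-T^\tau Y)\bigr)\le\exp\bigl(-T^\tau(D_+)\bigr)\prod_{e\in E_\tau}\ee^{D_-(\omega_e)}.
\]
Condition on $\F_\tau$, and absorb the product by tilting the law of each $D(\omega_e)$ with the density $\ee^{D_-}/\E\,\ee^{D_-}$.
This produces a factor of at most $(1+\varepsilon)^{m^\tau}<3$.
The tilted variables are independent, and each is at least $1/4$ with probability at least $\delta/(1+\varepsilon)\ge\delta/2$.
Their positive parts therefore dominate independent copies of $B$, and
\[
 \E\exp\bigl(-(T^\tau U-T^\tau Y)\bigr)\le3\,\E\exp(-T^\tau B).
\]

The law of $B$ does not depend on $\tau$.
Put $i:=\lceil\sqrt\tau\rceil$ and $s:=\frac12\kappa^{\tau-i}\E B$.
By Lemmas~\ref{lem:basic}(b) and~\ref{lem:moments} and by \eqref{eq:tails}, $\Pp(T^{\tau-i}B<s)$ is bounded away from one, uniformly in $\tau$.
Lemma~\ref{lem:basic}(c) gives
\[
 \E\exp(-T^\tau B)\le c^{-1}\exp(-c2^i)+\exp(-m^{-2i}s).
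\]
Both $2^i$ and $m^{-2i}s$ grow faster than linearly in $\tau$.
The right side is therefore at most $m^{-2\tau}/6$ for large $\tau$.
\end{proof}

We fix $\tau$ and $\varepsilon\le1/4$ from now on.

\begin{definition}
For integrable $U,Y\ge0$, write $Y\prec U$ if $\E\,\ee^{-t(U-Y)}\le\varepsilon$ for some $t>0$.
\end{definition}

We shall not need this relation to be transitive.

\begin{lemma}\label{lem:order}
If $Y\prec U$, then $T^\tau Y\prec T^\tau U$ and $\E Y<\E U$. Moreover,
\[
 \E\exp\bigl((U-Y)_-/s\bigr)\le1+\varepsilon\qquad\text{for all }s\ge\E(U-Y).
\]
\end{lemma}

\begin{proof}
Put $D:=t(U-Y)$, so that $\E\,\ee^{-D}\le\varepsilon$.
Then $\E\,\ee^{D_-}\le1+\varepsilon$, and Markov's inequality gives $\Pp(D<\frac14)\le\ee^{1/4}\varepsilon<\frac12$.
Lemma~\ref{lem:block}, applied to $tU$ and $tY$, proves the first assertion.
Jensen's inequality gives $\E D\ge\log(1/\varepsilon)>1$.
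Hence $\E(U-Y)>1/t$, so $1/s<t$, and the other assertions follow.
\end{proof}

\begin{theorem}\label{thm:limit}
There are constants $\lambda\ge\kappa$, $\gamma<1$ and a function $X>0$ of $\omega$ such that $\lambda^{-n}Z_n\to X$ almost surely and
\[
 \|\lambda^{-n}Z_n-X\|_p\le C_p\gamma^n\qquad(1\le p<\infty).
\]
Moreover, $TX=\lambda X$, and both $\sup_n\lambda^{-n}Z_n$ and $1/X$ have moments of all orders.
\end{theorem}

\begin{proof}
Put $z_n:=\E Z_n$ and $\eta:=\varepsilon/(2K)$.
We construct nested intervals $[a_j,b_j]$ of length $(m+1)(1-\eta)^j$ such that
\begin{equation}\label{eq:trap}
 a_jZ_n\prec Z_{n+1}\prec b_jZ_n\qquad\text{for }n=j\tau.
\end{equation}
Since $Z_0=1$ and $m^{-2}\le Z_1\le m$, we may start with $[0,m+1]$.

Suppose that \eqref{eq:trap} holds with the interval $[a,b]$.
Put $s:=(b-a)z_n$ and
\[
 D_a:=\frac{Z_{n+1}-aZ_n}{s},\qquad D_b:=\frac{bZ_n-Z_{n+1}}{s},\qquad\text{so that}\quad D_a+D_b=\frac{Z_n}{z_n}.
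\]
The means of $D_a$ and $D_b$ are positive and sum to one.
Lemma~\ref{lem:order} therefore gives
\begin{equation}\label{eq:negative}
 \E\,\ee^{(D_a)_-}\le1+\varepsilon,\qquad\E\,\ee^{(D_b)_-}\le1+\varepsilon.
\end{equation}
By \eqref{eq:tails}, $\Pp(D_a+D_b\ge\frac12)\ge2\delta$.
So one of the two variables is at least $1/4$ with probability at least $\delta$.

Suppose it is $D_a$.
By Lemma~\ref{lem:block}, $D':=(Z_{n+\tau+1}-aZ_{n+\tau})/s$ satisfies $\E\,\ee^{-D'}\le\varepsilon^2/2$.
Since $z_{n+\tau}\le m^\tau z_n$, \eqref{eq:tails} also gives $\E\exp(\eta Z_{n+\tau}/z_n)\le2$.
By Cauchy--Schwarz,
\[
 \E\exp\Bigl(-\tfrac12\bigl(D'-\eta Z_{n+\tau}/z_n\bigr)\Bigr)\le\varepsilon.
\]
This says that $(a+\eta(b-a))Z_{n+\tau}\prec Z_{n+\tau+1}$.
The relation $Z_{n+\tau+1}\prec bZ_{n+\tau}$ holds by Lemma~\ref{lem:order}.
If the variable is $D_b$, the same argument lowers $b$ by $\eta(b-a)$ and keeps $a$.
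This completes the construction.

Let $\lambda$ be the common point of the intervals.
For $n=j\tau$,
\[
 |Z_{n+1}-\lambda Z_n|\le s\bigl((D_a)_-+(D_b)_-+Z_n/z_n\bigr).
\]
The bracket is bounded in each $L^p$, by \eqref{eq:tails} and \eqref{eq:negative}.
With $\gamma:=(1-\eta)^{1/\tau}$ we obtain
\[
 \|Z_{n+1}-\lambda Z_n\|_p\le C_p\gamma^nz_n.
\]
The Lipschitz bound in Lemma~\ref{lem:basic}(a) extends this from multiples of $\tau$ to all $n$.
The case $p=1$ shows that $z_{n+1}/z_n=\lambda+O(\gamma^n)$.
Hence $\lambda\ge\kappa$, and $\lambda^{-n}z_n$ has a finite positive limit.

The increments of $\lambda^{-n}Z_n$ are now $O(\gamma^n)$ in every $L^p$.
Summing them gives the limit $X$, both modes of convergence, and the moments of the supremum.
Passing to the limit in $TZ_n=Z_{n+1}$ gives $TX=\lambda X$.
Finally, $\E X>0$, so $\Pp(X<s_0)<1$ for some $s_0>0$.
Lemma~\ref{lem:basic}(c) gives $\Pp(X<(\lambda m^2)^{-i}s_0)\le c^{-1}\exp(-c2^i)$.
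Thus $X>0$, and $1/X$ has all moments.
\end{proof}

We now restore the index $q$ and write $T_q$, $\lambda_q$, $X_q$.

\section{Chemical geometry}\label{sec:geometry}

Here we construct the limit space, with its two metrics and its measure, and compute its Minkowski dimension.
We divide the cluster into pieces, so that the dangling branches are included.

\begin{definition}
A \emph{piece} of generation $k$ is one of the following.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item Type 1: an edge of $\C_k$. Its \emph{roots} are its two endpoints.
\item Type 2: a closed edge of $\Xi^k$ together with one endpoint lying in $V_k$. That endpoint is its only root.
\end{itemize}
In the copy of $R$ replacing the edge, take the open component containing the roots.
The \emph{children} of the piece are the pieces of generation $k+1$ in that copy whose roots lie in this component.
The \emph{body} $V(A)$ of a piece $A$ is the set of roots of $A$ and of all its descendants.
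\end{definition}

Let $\A_k$ be the set of pieces of generation $k$.
The copy of $R$ in a closed edge is not crossed, so every piece in $\A_{k+1}$ has exactly one parent.
The bodies of the pieces in $\A_k$ cover $V_*$ and meet only in common roots.
A vertex $v\in V_k$ is a root of exactly $\deg_{\Xi^k}(v)$ pieces in $\A_k$, and this degree is multiplied by $d_R$ at each substitution.

For a piece of type $i$, let $M_{ij}$ be the mean number of children of type $j$, and let $\nu_i$ be the mean number of new vertices in its component.
By terminal symmetry, these numbers do not depend on which endpoint is the root.
They are all positive: for $i=1$ open only one terminal path, and for $i=2$ open only one edge at the root.
Let $\rho$ be the Perron eigenvalue of the $2\times2$ matrix $M$.

\begin{lemma}\label{lem:rho}
We have $\rho>M_{11}$ and $\rho>d_R$.
\end{lemma}

\begin{proof}
The first inequality holds because $M$ has positive entries.
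For the second, let $w:=(2,1)^{\mathsf T}$ count roots.
Then $(Mw)_i$ is the mean sum of the degrees in $R$ of the vertices of the component.
The old roots contribute $d_Rw_i$, and the new vertices contribute a positive amount.
Hence $Mw>d_Rw$ in both coordinates.
\end{proof}

For $A\in\A_k$, let $N_n(A)$ be the row vector with three entries: the numbers of descendants of types 1 and 2 in generation $k+n$, and the number of non-root vertices in $V(A)\cap V_{k+n}$.

\begin{lemma}\label{lem:mass}
There are a deterministic vector $\mathbf v\in(0,\infty)^3$ and variables $W_A\ge0$ such that $\rho^{-n}N_n(A)\to W_A\mathbf v$ almost surely.
Given $\F_k$, each moment of $W_A$ is bounded by a constant independent of $k$ and $A\in\A_k$.
Pieces of type 1 have $W_A>0$ almost surely.
Also $\E|\A_k|=O(\rho^k)$.
\end{lemma}

\begin{proof}
Condition on $\F_k$, and put $\widehat M:=\left(\begin{smallmatrix}M&\nu\\0&1\end{smallmatrix}\right)$.
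Since $\rho>1$, we have $(\widehat M/\rho)^n\to\mathbf h\mathbf v$, where the row $\mathbf v$ is positive and $\mathbf h=(h_1,h_2,0)^{\mathsf T}$ with $h_1,h_2>0$.
Thus $\E N_n=N_0\widehat M^n=O(\rho^n)$, which also gives the last assertion.
Put $\xi_0:=N_0$ and $\xi_{n+1}:=N_{n+1}-N_n\widehat M$. Then
\begin{equation}\label{eq:mass}
 \rho^{-n}N_n=\sum_{j=0}^n\rho^{-j}\xi_j(\widehat M/\rho)^{n-j}.
\end{equation}

Given $\F_{k+n}$, the vector $\xi_{n+1}$ is a sum of independent, bounded, centred terms, one for each edge of $\Xi^{k+n}$ that carries a descendant of $A$.
The Marcinkiewicz--Zygmund inequality gives $\|\xi_{n+1}\|_{2p}\le C_p\|N_n\|_p^{1/2}$.
So if $\|N_n\|_p=O(\rho^n)$, then $\sum_j\rho^{-j}\|\xi_j\|_{2p}<\infty$, and \eqref{eq:mass} gives $\|N_n\|_{2p}=O(\rho^n)$.
Starting from $p=1$, we find that $\sum_j\rho^{-j}|\xi_j|$ has all moments.
Dominated convergence in \eqref{eq:mass} gives the limit, with $W_A:=\sum_j\rho^{-j}\xi_j\mathbf h$ and $\E W_A=N_0\mathbf h>0$.

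A piece of type 1 has at least two children of type 1, whose limits are conditionally independent copies of its own.
Hence $\Pp(W_A=0)\le\Pp(W_A=0)^2$, and this probability is zero.
\end{proof}

Write $W$ for the limit belonging to the initial edge.
For $A\in\A_k$, put $w_A:=\rho^{-k}W_A/W$.
Counting edges shows that $\sum_{A\in\A_k}w_A=1$.

Let $\Gamma_k$ be the largest of $1$ and the variables
\[
 W_A,\qquad\sup_n\lambda_q^{-n}Z_{q,n}(\omega_e),\qquad1/X_q(\omega_e)
 \qquad(A\in\A_k,\ e\in E_k,\ q=1,2).
\]
There are at most $6m^k$ of them, with uniformly bounded conditional moments of each order.
A union bound and the Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{eq:Gamma}
 \Gamma_k=\ee^{o(k)}.
\end{equation}

Let $d_{1,n}$ be $\lambda_1^{-n}$ times the graph distance on $\C_n$, and let $d_{2,n}$ be $\lambda_2^{-n}$ times the effective resistance.
Both are metrics.
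For $x,y\in V_k$, \eqref{eq:subst} and Theorem~\ref{thm:limit} give
\begin{equation}\label{eq:metric}
 d_q(x,y):=\lim_{n\to\infty}d_{q,n}(x,y)=\lambda_q^{-k}F_{\C_k}^{x,y}\bigl((X_q(\omega_e))_{e\in E_k}\bigr).
\end{equation}
This is positive for $x\ne y$, so $d_q$ is a metric on $V_*$.
We write $\dch:=d_1$.

\begin{lemma}\label{lem:mesh}
Let $A,A'\in\A_k$, and put $r_{q,k}:=2m\sum_{j\ge k}\lambda_q^{-j}\Gamma_j=\lambda_q^{-k}\ee^{o(k)}$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item For every $n\ge k$, the $d_{q,n}$-diameter of $V(A)\cap V_n$ is at most $r_{q,k}$. So is the $d_q$-diameter of $V(A)$.
\item If $A$ and $A'$ have no common root, then $d_q(x,y)\ge m^{-2k}\lambda_q^{-k}/\Gamma_k$ for all $x\in V(A)$ and $y\in V(A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $j\le n$, the endpoints of an edge of $\C_j$ are at $d_{q,n}$-distance at most $\lambda_q^{-j}\Gamma_j$.
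Each root of a piece of generation $j$ is joined to a root of its parent by at most $m$ edges of $\C_j$.
Following ancestors back to $A$, we see that every vertex of $V(A)\cap V_n$ is within $r_{q,k}/2$ of a fixed root of $A$.

(b) Let $S$ be the union of the bodies of those pieces in $\A_k$ whose roots are all roots of $A$.
Then $x\in S$ and $y\notin S$.
A unit flow from $x$ to $y$ in $\C_n$ leaves $S$ through pieces of type 1 that have exactly one root in common with $A$.
These differ from $A$ and $A'$, so the flow has no source or sink at their non-root vertices.
There are at most $m^k$ of them, so some such piece $e$ carries a net flow of at least $m^{-k}$.
This costs at least $m^{-2k}Z_{q,n-k}(\omega_e)$.
Divide by $\lambda_q^n$ and let $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:geometry}
Almost surely, the following statements hold.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
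\item The metrics $d_1,d_2$ have a common compact completion $\C$ and give it the same topology.
The sets $V_n$ converge to $\C$ in Hausdorff distance, and $\max_{V_n\times V_n}|d_{q,n}-d_q|\to0$.
\item The uniform and the degree-weighted probability measures on $V(\C_n)$ converge weakly to the same measure $\mu$, which has full support.
\item $\dB(\C,\dch)=\log\rho/\log\lambda_1$.
\end{enumerate}
In particular, the clusters converge in the Gromov--Hausdorff--Prokhorov topology, with marked terminals, for either metric and either measure.
\end{theorem}

\begin{proof}
(a) Fix $k$.
By Lemma~\ref{lem:mesh}(b), two points that are close enough in one metric lie in bodies with a common root.
Their distance in the other metric is then at most $2r_{q,k}$, with the corresponding $q$.
The two metrics are therefore uniformly equivalent and have the same completion.
The finite set $V_k$ is $r_{q,k}$-dense, which gives compactness and Hausdorff convergence.
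Replacing two points of $V_n$ by roots of their generation-$k$ pieces changes $d_{q,n}$ and $d_q$ by at most $2r_{q,k}$ each.
Since \eqref{eq:metric} holds on the finite set $V_k$, the convergence is uniform.

(b) Let $\mu_n$ be either measure.
A fixed vertex has degree $O(d_R^n)=o(\rho^n)$, so $\mu_n(V_k)\to0$.
Lemma~\ref{lem:mass} then gives $\mu_n(V(A))\to w_A$ for each $A\in\A_k$.
Choose a root $o_A$ of each piece, and let $f$ be continuous on $\C$.
Every limit point of $\int f\,d\mu_n$ differs from $\sum_{A\in\A_k}w_Af(o_A)$ by at most the largest oscillation of $f$ on a body.
This oscillation tends to zero with $k$, so both sequences of measures converge to one limit $\mu$.

Write $\bar A$ for the closure of $V(A)$ in $\C$.
The portmanteau theorem gives
\begin{equation}\label{eq:port}
 \mu\Bigl(\bigcup_{A\in\mathcal G}\bar A\Bigr)\ge\sum_{A\in\mathcal G}w_A\qquad(\mathcal G\subset\A_k).
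\end{equation}
Each vertex of $V_*$ is a root of a piece of type 1 in every late generation.
These pieces have positive mass and vanishing diameter, so $\mu$ has full support.

(c) In the metric $d_1$, the set $V_k$ is $r_{1,k}$-dense.
By \eqref{eq:metric}, it is also $\lambda_1^{-k}/\Gamma_k$-separated.
Both scales equal $\lambda_1^{-k}\ee^{o(k)}$, and $|V_k|=\rho^k\ee^{o(k)}$ by Lemma~\ref{lem:mass}.
Monotonicity of covering numbers gives the dimension.
\end{proof}

\section{Diffusion limit and spectral dimension}\label{sec:diffusion}

We now obtain the diffusion from the general theory of resistance forms and estimate its heat kernel at typical points.
The energy of a finite network is $\sum_{\{x,y\}}(f(x)-f(y))^2/r_{xy}$, with each edge counted once.
We use two published results.

\medskip\noindent\textbf{Kigami's theorem}
(\cite[Theorems~2.2.6 and~2.3.10]{Kig01}; \cite[Corollary~6.4, Theorems~9.4 and~10.4]{Kig12}).
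\emph{Let finite connected networks on increasing vertex sets have energies $\En_k$, each the trace of the next.
Suppose that the completion $(S,\mathscr R)$ of their union in the effective resistance metric is compact.
Then $\En:=\lim_k\En_k$ is a resistance form on $S$ with resistance metric $\mathscr R$.
Its domain $\mathcal D$ consists of the continuous extensions of the functions of finite energy, and
\[
 |f(x)-f(y)|^2\le\mathscr R(x,y)\,\En(f)\qquad(f\in\mathcal D).
\]
For any Borel probability measure $\mu$ of full support, $(\En,\mathcal D)$ is a regular Dirichlet form on $L^2(\mu)$.
The associated Hunt process has a jointly continuous symmetric transition density.}

\medskip\noindent\textbf{Croydon's theorem}
(\cite[Theorems~1.2 and~7.1]{Cro}, for compact spaces embedded by inclusion).
\emph{In the same setting, let finite sets $S_n\subset S$ carry connected networks with effective resistances $\mathscr R_n$, and probability measures $\mu_n$ that charge every point of $S_n$.
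Suppose that $S_n\to S$ in Hausdorff distance, $\max_{S_n\times S_n}|\mathscr R_n-\mathscr R|\to0$, $\mu_n\to\mu$ weakly, and $S_n\ni x_n\to x$.
Then the continuous-time chains associated with these networks and measures, started at $x_n$, converge in law in $D([0,\infty),S)$ to the Hunt process started at $x$.}

\medskip
Give each $e\in E_k$ the resistance $\lambda_2^{-k}X_2(\omega_e)$, and let $\En_k$ be the energy of this network.
Since $T_2X_2=\lambda_2X_2$, the network formed by the children of a piece of type 1 is equivalent to the resistor that it replaces.
The children of a piece of type 2 hang from a single vertex.
Hence $\En_k$ is the trace of $\En_{k+1}$, and the resistance metric is $d_2$ by \eqref{eq:metric}.
Kigami's theorem gives a form $(\En,\mathcal D)$ on $L^2(\C,\mu)$, with semigroup $P_t$ and heat kernel $p_t$.

\begin{theorem}\label{thm:walk}
Almost surely, the associated process has continuous paths.
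Whenever the starting vertices converge in $\C$, it is the limit in law, in $D([0,\infty),(\C,\dch))$, of the simple random walks on $\C_n$ observed after $\lfloor2|E_n|\lambda_2^nt\rfloor$ steps.
\end{theorem}

\begin{proof}
Give the edges of $\C_n$ resistance $\lambda_2^{-n}$, and use the degree-weighted measure.
The associated chain is the simple random walk with jump rate $2|E_n|\lambda_2^n$.
Theorem~\ref{thm:geometry} verifies the hypotheses of Croydon's theorem, and $d_1,d_2$ induce the same Skorokhod topology.
The largest jump tends to zero by Theorem~\ref{thm:geometry}(a), so the limit has continuous paths.
The law of large numbers for the holding times now gives the same limit for the discrete-time walks.
\end{proof}

Old vertices have large degree.
The next lemma shows that typical points stay away from them.

\begin{lemma}\label{lem:typical}
Almost surely, for $\mu$-almost every $x$ and all large $k$, there is $A_k\in\A_k$ with $x\in\bar A_k$ and $\mu(\bar A_k)\ge\rho^{-k}\ee^{-o(k)}$ which shares a root with at most $\ee^{o(k)}$ pieces of $\A_k$.
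\end{lemma}

\begin{proof}
Put $j:=\lceil\sqrt k\rceil$.
Call $A\in\A_k$ bad if $W_A<k^{-2}$ or if $A$ has a root in $V_{k-j}$, and good otherwise.
The second condition is determined by $\F_k$ and holds for at most $2d_R^j|\A_{k-j}|$ pieces.
By Lemma~\ref{lem:mass},
\[
 \E\sum_{A\text{ bad}}\rho^{-k}W_A\le C\bigl(k^{-2}+(d_R/\rho)^j\bigr).
\]
This is summable in $k$, because $\rho>d_R$.
Thus $\sum_k\sum_{A\text{ bad}}w_A<\infty$ almost surely.
By \eqref{eq:port} and the Borel--Cantelli lemma for $\mu$, almost every $x$ lies in the closure of a good piece for all large $k$.
A good piece has $\mu(\bar A)\ge\rho^{-k}k^{-2}/W$.
Its roots appeared within the last $j$ generations, so their degrees in $\Xi^k$ are at most $md_R^j$.
\end{proof}

\begin{theorem}\label{thm:spectral}
Almost surely, for $\mu$-almost every $x\in\C$,
\[
 \dS(\C:x)=\frac{2\log\rho}{\log(\rho\lambda_2)}=\frac{2\dB(\C,\dch)}{\dB(\C,\dch)+\dR(\C,\dch)}.
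\]
\end{theorem}

\begin{proof}
Fix $x$ and $(A_k)$ as in Lemma~\ref{lem:typical}.
Put $t=t_n:=(\rho\lambda_2)^{-n}$, and write $\|\cdot\|$ for the norm of $L^2(\mu)$.
For $g\in\mathcal D$ and $y\in\bar A_n$, we have $g(x)^2\le2g(y)^2+2r_{2,n}\En(g)$.
Averaging over $y$ gives, uniformly in $g$,
\begin{equation}\label{eq:eval}
 g(x)^2\le\rho^n\ee^{o(n)}\bigl(\|g\|^2+t\,\En(g)\bigr).
\end{equation}
Both heat-kernel bounds follow from this inequality.

For the upper bound, take $h:=p_t(x,\cdot)$ and $g:=P_th$.
Then $g(x)=\|h\|^2=p_{2t}(x,x)$.
Since $(1+s)\ee^{-2s}\le1$ for $s\ge0$, the spectral theorem gives $\|g\|^2+t\,\En(g)\le\|h\|^2$.
Hence $p_{2t}(x,x)\le\rho^n\ee^{o(n)}$.

For the lower bound, fix $\alpha\in(0,1)$ and put $k:=\lfloor\alpha n\rfloor$.
Let $f$ be one at the roots of $A_k$ and zero on the rest of $V_k$, and extend it with minimal energy to each later generation.
Then $f\in\mathcal D$ and $0\le f\le1$.
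The function is constant on any body of generation $k$ whose roots carry equal values.
In particular, $f(x)=1$, and $f$ vanishes on the bodies of the pieces that share no root with $A_k$.
By Lemma~\ref{lem:typical} and \eqref{eq:Gamma},
\[
 \En(f)=\En_k(f)\le\lambda_2^k\ee^{o(k)},\qquad
 \|f\|^2=\lim_{i\to\infty}\int f^2\,d\mu_i\le\rho^{-k}\ee^{o(k)}.
\]
Take $g:=f-P_tf$.
Since $(1+s)(1-\ee^{-s})^2\le2s$ for $s\ge0$, we have $\|g\|^2+t\,\En(g)\le2t\,\En(f)$.
Thus \eqref{eq:eval} gives $g(x)^2\le\lambda_2^{k-n}\ee^{o(n)}\to0$.
For large $n$, Cauchy--Schwarz now yields
\[
 \tfrac14\le(P_tf(x))^2\le p_{2t}(x,x)\,\|f\|^2,
\]
and so $p_{2t}(x,x)\ge\rho^{\alpha n}\ee^{-o(n)}$.

Letting $\alpha\uparrow1$, we conclude that $p_{2t_n}(x,x)=\rho^n\ee^{o(n)}$.
The diagonal heat kernel is nonincreasing in time, so the limit defining $\dS(\C:x)$ exists and has the stated value.
\end{proof}

\section{Alexander--Orbach conjecture on hierarchical lattices}\label{sec:ao}

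It remains to compare the three growth factors.
We need two strict inequalities.

\begin{lemma}\label{lem:strict}
For every classical rule, $\lambda_2<\lambda_1$.
\end{lemma}

\begin{proof}
Using a geodesic as a trial flow gives $Y:=\lambda_1X_1-T_2X_1\ge0$.
Suppose that all edges of $\Xi^1$ are open, and write $r_e:=X_1(\omega_e)>0$.
Take a geodesic for these weights and one of its edges $e_0$.
Some other terminal path avoids $e_0$.
Move a fraction $s$ of the unit flow from the geodesic to that path.
The derivative of the energy at $s=0$ is at most $-2r_{e_0}$, so $Y>0$ on this event.
Hence $\E Y>0$.

Superadditivity gives $\lambda_1T_2^nX_1\ge T_2^{n+1}X_1+T_2^nY$.
Divide by $\lambda_1^{n+1}$, take expectations and sum over $n$. The result is
\begin{equation}\label{eq:sum}
 \sum_{n\ge0}\lambda_1^{-n-1}\,\E T_2^nY\le\E X_1<\infty.
\end{equation}

We now use Section~\ref{sec:exponents} with $q=2$.
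By Lemma~\ref{lem:basic}(c), $\Pp(T_2^jY=0)<\varepsilon$ for some $j$.
Thus $\E\exp(-tT_2^jY)<\varepsilon$ for large $t$.
Since $Z_{2,j}$ is bounded, $cZ_{2,j}\prec T_2^jY$ for some $c>0$.
Lemma~\ref{lem:order} then gives $\E T_2^nY\ge c\,\E Z_{2,n}\ge c'\lambda_2^n$ for all $n\in j+\tau\mathbb N$, with $c'>0$.
Comparison with \eqref{eq:sum} shows that $\lambda_2<\lambda_1$.
\end{proof}

\begin{lemma}\label{lem:clock}
For every classical rule, $\lambda_1^2<\rho\lambda_2$.
\end{lemma}

\begin{proof}
Let $H_n$ be the set of edges of $\C_n$ all of whose ancestors have type 1.
Then $\E|H_n|=M_{11}^n$.
The unit electrical current $\theta$ between the terminals vanishes in the cell of every closed edge, so it is supported on $H_n$.
Therefore
\[
 Z_{1,n}\le\sum_{e\in H_n}|\theta_e|\le\bigl(|H_n|\,Z_{2,n}\bigr)^{1/2}.
\]
A second application of Cauchy--Schwarz gives $(\E Z_{1,n})^2\le M_{11}^n\,\E Z_{2,n}$.
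By Theorem~\ref{thm:limit} and Lemma~\ref{lem:rho}, $\lambda_1^2\le M_{11}\lambda_2<\rho\lambda_2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be any classical EIGS rule. If
\[
 \bigl(\dB(\C,\dch),\dR(\C,\dch)\bigr)\notin(\tfrac43,2)\times(\tfrac23,1),
\]
then $\dS(\C)\ne\frac43$.
\end{theorem}

\begin{proof}
Abbreviate the two dimensions to $\dB$ and $\dR$.
Lemmas~\ref{lem:strict} and~\ref{lem:clock} say that $\dR<1$ and $\dB+\dR>2$.
Suppose that $\dS(\C)=4/3$.
Then $\dB=2\dR$ by Theorem~\ref{thm:spectral}.
It follows that $2/3<\dR<1$ and $4/3<\dB<2$, contrary to the hypothesis.
\end{proof}

\end{document}
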